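\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fP}{\mathfrak P}
\newcommand{\hh}{{\dot H^{1/2}}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Water waves with angled crests: a short proof]
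{A short proof of the blow-up criterion and the existence of 2d gravity
water waves with angled crests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu proved that a smooth two dimensional gravity water wave stays smooth while
the Kinsey--Wu energy is bounded, and that data of finite energy, which may have
angled crests, generate a solution for a time determined by the energy alone.
We give a short proof of both theorems, including the a priori estimate on which
they rest. The square of the degenerate weight in the energy is a Lipschitz
function, and we use it as a unit of length. By scaling, all the weighted
singular integral estimates that are needed then reduce to one unweighted
estimate, which follows from Young's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Consider an inviscid, incompressible and irrotational fluid of density $1$ and
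infinite depth, which fills a plane region $\Omega(t)$ below a free interface
$\Sigma(t)$. With unit gravity and no surface tension, its velocity $\mathbf v$
and pressure $P$ satisfy
\begin{equation}\label{euler}
\begin{cases}
\mathbf v_t+\mathbf v\cdot\nabla\mathbf v=-(0,1)-\nabla P,\quad
\operatorname{div}\mathbf v=\operatorname{curl}\mathbf v=0&\text{in }\Omega(t),\\
P=0,\quad (1,\mathbf v)\text{ is tangent to }(t,\Sigma(t))&\text{on }\Sigma(t).
\end{cases}
\end{equation}
Wu \cite{wu97} showed that smooth interfaces obey the strong Taylor condition
$-\partial P/\partial\mathbf n\ge c>0$, and that \eqref{euler} is locally
wellposed in Sobolev spaces. See \cite{abz,hit} for rougher data. At an angled
crest $-\partial P/\partial\mathbf n$ vanishes and this theory does not apply.

Kinsey and Wu \cite{kw} found a weighted energy that is finite for acute crests,
and proved an a priori estimate for it. Building on that paper, Wu \cite{wu15}
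obtained a blow-up criterion and local existence in the energy class. These
proofs are incorporated in \cite{wu19}, which adds uniqueness and stability.
Agrawal showed that the class contains cusps and that its corners are rigid
\cite{ag20}. He also extended the estimates to surface tension \cite{ag21}, and
obtained bounds uniform in gravity together with a sharper blow-up criterion
\cite{ag23}. Corners of varying angle are constructed in \cite{ceg}.

In this paper we reprove the two theorems of \cite{wu15}. The difficulty in them
is to bound nonlocal expressions in norms weighted by powers of $Y$, the
derivative of the Riemann mapping of $\Omega(t)$, which vanishes at the crests.
In \cite{kw,wu15,wu19} the weights are moved through Hilbert transforms term by
term. This uses cancellations due to holomorphicity, Calder\'on commutator
bounds, consequences of the $T(b)$ theorem, and a long list of auxiliary
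quantities. We replace this analysis by two observations.

The first is that the energy bounds the Lipschitz constant of $|Y|^2$. Hence $|Y|$
is essentially constant on intervals of length $c|Y|^2$. All the nonlocal terms
to be estimated are values of one trilinear operator $\Gamma$, and the weighted
estimate required of $\Gamma$ is invariant under dilations. After rescaling such
an interval to unit length, it becomes an ordinary $H^2$ estimate plus a
nonsingular tail. This is Lemma~\ref{key}. It holds for every Lipschitz weight,
uses no holomorphicity, and is the only weighted singular integral estimate in
the paper. Given the lemma, the a priori estimate follows from the product rule.

The second is that the blow-up criterion needs no weighted energies of higher
order. As noted in \cite{wu15}, along a smooth solution of bounded energy $|Y|$
is bounded below on finite time intervals. We use this at the start of the
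argument rather than at the end, and one unweighted linear estimate then controls
the $H^s$ norm. This step is close in spirit to the continuation criterion of
Hunter, Ifrim and Tataru \cite{hit}, which we do not use.

The framework is that of the earlier papers. The equations and the formulas for
their coefficients are from \cite{wu97,wunotes}. The derivative $D$, its
commutators, the interpolation inequality \eqref{F1}, the form of the energy, and
the use of the acceleration as a substitute for the weight are from \cite{kw}.
The algebra $\cW$ appears in \cite{ag21}, and the approximation scheme is that of
\cite{wu15}. Partitions adapted to a slowly varying length go back to Whitney;
see \cite[\S1.4]{ho}. Apart from textbook analysis, the only theorem we quote is
local wellposedness for smooth data \cite{wu97}, which is also the starting point
of \cite{wu15}. We do not treat the uniqueness theorem of \cite{wu19} or the
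refinements of \cite{ag23}.

Section~\ref{prelim} sets up the problem and Section~\ref{main} states the
theorems. They are proved in Sections~\ref{proof1} and~\ref{proof2}. The
unweighted inequalities are in Appendix~\ref{ineq}, and the identities are
derived in Appendix~\ref{iden}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and conventions}
We identify $\R^2$ with $\mathbb C$ and let $P_-=\{\zeta=x+iy:y<0\}$. A prime
denotes $\partial_x$, $\|\cdot\|_r$ is the norm of $L^r(\R)$, and
$\jp\xi=(1+\xi^2)^{1/2}$. We write $C(\cdot)$ for a positive nondecreasing
function that may change from line to line. Constants implied by $\lesssim$
depend at most on a Sobolev index. Put
\[
Q_f(x,\beta)=\frac{f(x)-f(\beta)}{x-\beta},\qquad
\Gamma(f,g;k)(x)=\frac1{2\pi}\int Q_f(x,\beta)Q_g(x,\beta)k(\beta)\,d\beta,
\]
and $\Gamma(f,g)=\Gamma(f,g;1)$. Thus
$\|f\|_\hh^2=\int|\xi||\hat f|^2d\xi=\int\Gamma(\bar f,f)\,dx$.

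Let $\HH f(x)=\frac1{\pi i}\,\mathrm{pv}\!\int\frac{f(\beta)}{x-\beta}\,d\beta$,
$\PP=\frac12(I+\HH)$ and $|\partial|=i\HH\partial_x$. The range $\cH$ of $\PP$ in
$L^2$ consists of the functions with frequencies in $(-\infty,0]$, that is, of
the boundary values of the Hardy space of $P_-$. It is preserved under
multiplication by bounded holomorphic functions, and $|\partial|=i\partial_x$ on
$\cH$.

\subsection{The free surface equation in the Riemann mapping variable}
Let $Z(\cdot,t)$ be the boundary value of a conformal map from $P_-$ onto
$\Omega(t)$ whose derivative tends to $1$ at infinity. Let
$U=\bar{\mathbf v}\circ Z$ and $Y=1/Z'$. With the material derivative
$D_t=\partial_t+b\partial_x$, the water wave problem takes the form
\cite{wu97,wu15}
\begin{equation}\label{system}
\begin{cases}
D_tZ=\bar U,\qquad D_tU=i-iAY,\qquad U,\ Y-1,\ Z'-1\in\cH,\\
b=\Re(I-\HH)(\bar UY),\qquad A=1+\Gamma(\bar U,U)\ge1 .
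\end{cases}
\end{equation}
This system is meaningful whether or not $Z(\cdot,t)$ is injective. We set
\[
V=D_tU-i=-iAY,\qquad \cA=A|Y|^2,\qquad D=Y\partial_x,
\]
and let $h$ be the flow of $b$, so that $\partial_th=b(h,t)$ and
$h(\alpha,0)=\alpha$. In the notation of \cite{wu15}, $x=\alpha'$, $U=\bar Z_t$,
$V=\bar Z_{tt}-i$, $Y=1/Z_{,\alpha'}$, $A=A_1$ and $D=D_{\alpha'}$. The Taylor
coefficient $-\partial P/\partial\mathbf n$ is $A|Y|$.

\subsection{Generalized solutions}
Following \cite{wu15}, a \emph{generalized solution} of \eqref{euler} is a triple
$(F,\Psi,\fP)$, with $F(\cdot,t)$ and $\Psi(\cdot,t)$ holomorphic in $P_-$ and
$\fP$ real, such that
\begin{equation}\label{gen}
\begin{cases}
\Psi_\zeta F_t-\Psi_tF_\zeta+\bar FF_\zeta-i\Psi_\zeta
=-(\partial_x-i\partial_y)\fP&\text{in }P_-,\\
\fP=0&\text{on }\partial P_-.
\end{cases}
\end{equation}
When $\Psi(\cdot,t)$ is invertible, the chain rule turns the first line into the
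Euler equation for $\bar{\mathbf v}=F\circ\Psi^{-1}$ and $P=\fP\circ\Psi^{-1}$.

\subsection{Local wellposedness in Sobolev spaces}
Let $s\ge4$. By \emph{$H^s$ data} we mean $Z(0),U(0)$ such that, at $t=0$,
\[
U,\ Y-1,\ Z'-1\in\cH,\qquad Z'\in L^\infty,\qquad U\in H^{s+1/2},\qquad
V+i\in H^s .
\]

\begin{proposition}[{\cite[Theorem 5.11 and \S6]{wu97}, cf.\
\cite[Theorem 2.3]{wu19}}]\label{lwp}
For $H^s$ data, \eqref{system} has a unique solution on a maximal interval
$[0,T^*)$, $T^*>0$, with
\begin{equation}\label{reg}
(U,V+i,Z'-1)\in C^l\big([0,T^*),H^{s+1/2-l}\times H^{s-l}\times H^{s-l}\big),
\quad l=0,1 .
\end{equation}
If $T^*<\infty$, then $\|Z'\|_\infty+\|U\|_{H^{s+1/2}}+\|V+i\|_{H^s}$ is
unbounded on $[0,T^*)$.
\end{proposition}

We call these solutions \emph{regular}. Since $Y=iV/A$, the function $Y-1$ is as
regular as $V+i$. All our estimates are made on regular solutions, for which the
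norms involved are finite.

\subsection{The energy functionals}
The two forms of the Kinsey--Wu energy used in \cite{wu15} are
\begin{align*}
\fE={}&\int\frac{|D_tD^2U|^2+|D^2U|^2}{A}\,dx+\int\frac{|D_tDU|^2}{\cA}\,dx\\
&+\|YD^2U\|_\hh^2+\|DU\|_\hh^2+\|U'\|_2+\|V\|_\infty,\\
\cE={}&\|U'\|_2^2+\|D^2U\|_2^2+\|Y'\|_2^2+\|D^2Y\|_2^2\\
&+\|YD^2U\|_\hh^2+\|DU\|_\hh^2+\|Y\|_\infty^2 .
\end{align*}
For $F,\Psi$ holomorphic in $P_-$, the energy $\cE_1$ is obtained from $\cE$ by
replacing $U,Y$ with the restrictions of $F,1/\Psi_\zeta$ to the line
$\Im\zeta=y$, and each of the seven terms with its supremum over $y<0$. We shall
mostly work with
\begin{gather*}
\|f\|_\cX=\|f'\|_2+\|D^2f\|_2,\qquad \|k\|_\cW=\|k\|_\infty+\|Dk\|_2,\\
N=\|U\|_\cX+\|Y\|_\cX\le2\cE^{1/2}.
\end{gather*}

\section{The main results}\label{main}

\begin{theorem}[The blow-up criterion, \cite{wu15}]\label{blowup}
Let $s\ge4$. For $H^s$ data, \eqref{system} has a unique maximal solution in the
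class \eqref{reg}. If its lifespan $T^*$ is finite, then
\[
\sup_{[0,T^*)}N(t)=\sup_{[0,T^*)}\cE(t)=\sup_{[0,T^*)}\fE(t)=\infty .
\]
\end{theorem}

\begin{remark}
As in \cite{wu15}, the first assertion is Proposition~\ref{lwp}. For a regular
solution, an injective $Z(\cdot,t)$ is bi-Lipschitz, and so stays injective for a
short time. Hence the corresponding solution of \eqref{euler} persists until
$\fE$ blows up or the interface meets itself.
\end{remark}

\subsection{The initial data}
Let $F_0,\Psi_0$ be holomorphic in $P_-$. Assume that $\Psi_0$ is continuous on
$\overline{P_-}$, that $\partial_\zeta\Psi_0$ has no zeros in $P_-$ and tends to
$1$ at infinity, and that $\cE_1(0)<\infty$. Assume also that
$(F,\Psi)=(F_0,\Psi_0)$ satisfies
\begin{equation}\label{low}
\sup_{y<0}\|F(\cdot+iy)\|_2+
\sup_{y<0}\Big\|\frac1{\Psi_\zeta(\cdot+iy)}-1\Big\|_2<\infty .
\end{equation}
In the physical problem $\Psi_0$ maps $P_-$ conformally onto $\Omega(0)$, and
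$F_0=\bar{\mathbf v}\circ\Psi_0$. We write $Z_0=\Psi_0|_\R$.

\begin{theorem}[Local existence in the energy class, \cite{wu15}]\label{exist}
1. There is $T_0>0$, depending only on $\cE_1(0)$, and a generalized solution
$(F,\Psi,\fP)$ on $[0,T_0]$ with data $(F_0,\Psi_0)$ and the following
properties. The functions $F,\Psi,1/\Psi_\zeta,\fP$ are continuous on
$\overline{P_-}\times[0,T_0]$. On $P_-\times[0,T_0]$, $F$ and $\Psi$ are $C^1$
and $\fP$ has a continuous spatial gradient. At every time,
$\cE_1(t)\le C(\cE_1(0))$ and \eqref{low} holds. As long as
$\Sigma(t)=\Psi(\R,t)$ is a Jordan curve,
$(\bar{\mathbf v},P)=(F\circ\Psi^{-1},\fP\circ\Psi^{-1})$ solves \eqref{euler}.

2. Suppose in addition that the initial interface is chord-arc: $Z_0$ is locally
absolutely continuous and, for some $0<\delta<1$,
\[
\delta\int_\alpha^\beta|Z_0'|\,dx\le|Z_0(\beta)-Z_0(\alpha)|
\qquad\text{for all }\alpha<\beta .
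\]
Then there is $T_1>0$, depending only on $\cE_1(0)$, such that for
$0\le t\le\min\{T_0,\delta/T_1\}$ the interface is chord-arc and
$(\mathbf v,P)$ solves \eqref{euler}.
\end{theorem}

\section{The proof of Theorem~\ref{blowup}}\label{proof1}

Consider a regular solution, and put
\[
p=D\bar U,\qquad m=2\Im\Gamma(\bar U,Y),\qquad q=\bar p+m,\qquad J=D_tA+Am,
\]
and $\cL=D_t^2+i\cA\partial_x=D_t^2+\bar VD$. The following identities are proved
in Appendix~\ref{iden}:
\begin{gather}
b'=p+q,\qquad D_tY=qY,\qquad [D_t,D]=-pD,\label{I1}\\
\cL U=D_tV+i\cA U'=-iYJ,\qquad D_t\cA=(J/A+b')\cA,\label{I2}\\
J=\Re\big(4\Gamma(\bar U,V)-2\Gamma(\bar U,\bar U;DU)\big),\label{I3}\\
\cL Df=D\cL f-2(D\bar V)Df-2pD_tDf.\label{I4}
\end{gather}
We shall often use the rule
\begin{equation}\label{transport}
\frac d{dt}\int\varphi\,dx=\int(D_t\varphi+b'\varphi)\,dx .
\end{equation}

\begin{lemma}[Basic energy inequality]\label{energy}
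Let $u,v\in C^1([0,T],H^1)$, with $u(t)\in\cH$, satisfy
\begin{equation}\label{linear}
D_tu=v+f,\qquad D_tv+i\cA u'=g .
\end{equation}
Then $e(u,v)=\int|v|^2\cA^{-1}dx+\|u\|_\hh^2$ satisfies
\[
\frac{de}{dt}\le\|J\|_\infty\,e+2e^{1/2}\big(\|f\|_\hh+\|g/Y\|_2\big).
\]
\end{lemma}

\begin{proof}
We have $\|u\|_\hh^2=\int iu'\bar u\,dx$. Its time derivative is
$2\Re\int iu'\,\overline{\partial_tu}\,dx$, which equals
$2\Re\int iu'(\bar v+\bar f)\,dx$ because $b$ is real. By \eqref{I2} and
\eqref{transport},
\[
\frac d{dt}\int\frac{|v|^2}\cA\,dx=-2\Re\int iu'\bar v\,dx
+2\Re\int\frac{g\bar v}\cA\,dx-\int\frac JA\,\frac{|v|^2}\cA\,dx .
\]
Add the two, and use Cauchy--Schwarz and $A\ge1$.
\end{proof}

\subsection{The weighted estimate}
The coefficients $A$, $m$ and $J$ are all given by $\Gamma$. We apply the next
lemma to them with $\rho$ a multiple of $|Y|^2$ or of $|V|^2$.

\begin{lemma}\label{key}
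Let $\rho\in C^1(\R)$ satisfy $\rho>0$ and $|\rho'|\le1$, and write
$\|f\|_\rho=\|f'\|_2+\|\rho f''\|_2$. Let $f',g'\in H^2$, and let $k=1$ or
$k\in H^1$. Then $a=\Gamma(f,g;k)$ satisfies, with an absolute constant,
\[
\|a\|_\infty+\|\rho^{1/2}a'\|_2+\|\rho^{3/2}a''\|_2\lesssim
\|f\|_\rho\,\|g\|_\rho\,\big(\|k\|_\infty+\|\rho^{1/2}k'\|_2\big).
\]
\end{lemma}

\begin{proof}
Normalize the three factors on the right to be $1$. The bound for $\|a\|_\infty$
is \eqref{hardy}. Let $\cM$ be the uncentered Hardy--Littlewood maximal operator,
and put
\[
w=\cM(f')+\cM(g')+\rho|f''|+\rho|g''|,\qquad\text{so that }\|w\|_2\lesssim1 .
\]

\emph{Step 1. Localization.} Since $\rho(x)\le\rho(0)+|x|$, we can define points
$x_j$, $j\in\mathbb Z$, by $\int_0^{x_j}dx/\rho=j$. The intervals
$I_j=[x_j,x_{j+1}]$ cover $\R$, and the intervals $I_j^*=[x_{j-2},x_{j+3}]$ have
bounded overlap. It therefore suffices to prove
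\begin{equation}\label{local}
\|\rho^{1/2}a'\|_{L^2(I_j)}+\|\rho^{3/2}a''\|_{L^2(I_j)}
\lesssim\|w\|_{L^2(I_j^*)}
\end{equation}
and to sum the squares. As $|(\log\rho)'|\le1/\rho$, the values of $\rho$ on
$I_j^*$ differ by a factor at most $e^5$. They are thus comparable to the length
of each of the five intervals that make up $I_j^*$. The substitution
\[
(f,\,g,\,k,\,\rho)\longmapsto
\big(\ell^{-1/2}f(\ell\,\cdot),\ \ell^{-1/2}g(\ell\,\cdot),\ k(\ell\,\cdot),\
\ell^{-1}\rho(\ell\,\cdot)\big)
\]
replaces $a$, $w$, $x_j$ by $a(\ell\,\cdot)$, $\ell^{1/2}w(\ell\,\cdot)$,
$x_j/\ell$. It preserves the normalization and both sides of \eqref{local}. So we
may assume that $|I_j|=1$, and then $\rho$ is comparable to $1$ on $I_j^*$.

Choose a smooth $\chi$ supported in $I_j^*$ and equal to $1$ on
$[x_{j-1},x_{j+2}]$, with $|\chi|+|\chi'|\lesssim1$. Write $a=a_1+a_2$, where
$a_1=\Gamma(f,g;\chi k)$ and $a_2=\Gamma(f,g;(1-\chi)k)$.

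\emph{Step 2. The near part.} On $I_j$, the function $a_1$ depends only on the
restrictions of $f$ and $g$ to $I_j^*$, modulo constants. Extend the restrictions
of $f-f(x_j)$ and $g-g(x_j)$ to functions $\tilde f,\tilde g$ on $\R$ with
\[
\|\tilde f\|_{H^2}+\|\tilde g\|_{H^2}\lesssim
\|f'\|_{H^1(I_j^*)}+\|g'\|_{H^1(I_j^*)}\lesssim\|w\|_{L^2(I_j^*)}\lesssim1 .
\]
Since $\|\chi k\|_{H^1}\lesssim1$, Lemma~\ref{unweighted} with $s=2$ gives
$\|a_1\|_{H^2(I_j)}\lesssim\|w\|_{L^2(I_j^*)}$.

\emph{Step 3. The far part.} Let $x\in I_j$ and
$\beta\in\Xi=\R\setminus[x_{j-1},x_{j+2}]$, so that $|x-\beta|\gtrsim1$. We have
\[
\partial_xQ_f=\frac{f'(x)-Q_f}{x-\beta},\qquad
\partial_x^2Q_f=\frac{f''(x)-2\partial_xQ_f}{x-\beta}.
\]
Both $|f'(x)|$ and $|Q_f|$ are at most $\cM(f')(x)$. Also $|f'(x)|\lesssim1$ by
Sobolev embedding on $I_j$, and $\|Q_f(x,\cdot)\|_2\le2$ by \eqref{hardy}.
Therefore, with norms taken in $L^2(\Xi,d\beta)$,
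\[
\|Q_f\|+\|\partial_xQ_f\|\lesssim1,\qquad
\|\partial_xQ_f\|+\|\partial_x^2Q_f\|\lesssim w(x),
\]
and likewise for $g$. Differentiating under the integral and using
Cauchy--Schwarz, we get $|a_2'(x)|+|a_2''(x)|\lesssim w(x)$. This proves
\eqref{local}.
\end{proof}

\subsection{Quantities controlled by $N$}
The norm of $\cW$ is submultiplicative and invariant under conjugation. We record
four more consequences of the product rule, for functions with $f',a'\in H^1$.
Since $((Df)^2)'=2f'D^2f$,
\begin{equation}\label{F1}
\|Df\|_\infty^2\le2\|f'\|_2\|D^2f\|_2,\qquad\text{hence}\quad
\|Df\|_\cW\lesssim\|f\|_\cX .
\end{equation}
Since $D^2f=Y^2f''+Y'Df$,
\begin{gather}
\|Y^2f''\|_2\lesssim(1+\|Y'\|_2)\|f\|_\cX,\label{F2}\\
(Ya)'=aY'+Da,\qquad D^2(Ya)=aD^2Y+3(DY)(Da)+Y^3a''.\label{F3}
\end{gather}
Next, $D\bar f=\omega\overline{Df}$, where $\omega=Y/\bar Y=-V/\bar V$ satisfies
$|\omega|=1$ and $|D\omega|\le2|V'|$. Hence
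\begin{equation}\label{F4}
\|\bar f\|_\cX\lesssim(1+\|V'\|_2)\|f\|_\cX .
\end{equation}
Finally, \eqref{I1} gives
\begin{equation}\label{F5}
D_tDU=DV-pDU,\qquad D_tD^2U=D^2V-D(pDU)-pD^2U .
\end{equation}

\begin{proposition}\label{control}
Let $N^*=\|U\|_\cX+\|V'\|_2+\|D_tD^2U\|_2$.

1. The following are bounded by $C(N)$: the $\cX$ norms of $V,\bar U,\bar V,YJ$;
the $\cW$ norms of $A,m,J,DU,DY,DV,D\bar V,p,q,b'$; and $N^*$.

2. Conversely, $N\le C(N^*)$. Moreover $N^*\le C(\fE)$.
\end{proposition}

\begin{proof}
1. By \eqref{F1}, $\|DU\|_\cW+\|DY\|_\cW\lesssim N$. The function
$\rho=|Y|^2/(1+2\|DY\|_\infty)$ satisfies $|\rho'|\le1$, and
$\|\bar f\|_\rho=\|f\|_\rho\le C(N)\|f\|_\cX$ by \eqref{F2}. So Lemma~\ref{key}
gives
\begin{equation}\label{mult}
\|a\|_\cW+\|Y^3a''\|_2\le C(N)
\end{equation}
for $a=A$ and $a=m$. By \eqref{F3}, \eqref{mult} implies $\|Ya\|_\cX\le C(N)$. In
particular $\|V\|_\cX\le C(N)$. Now \eqref{I3} and Lemma~\ref{key} give
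\eqref{mult} for $a=J$, and so $\|YJ\|_\cX\le C(N)$. The remaining bounds follow
from \eqref{F4}, \eqref{F1}, $b'=p+q$ and \eqref{F5}.

2. In this part $C$ stands for $C(N^*)$. We have $1\le A\le C$ by \eqref{hardy},
and $\|DU\|_\cW+\|p\|_\cW\le C$ by \eqref{F1} and \eqref{F4}. Then \eqref{F5}
gives $\|V\|_\cX\le C$. Consequently
\[
\big|(|V|^2)'\big|\le2A|DV|\le L:=1+2\|A\,DV\|_\infty\le C .
\]
Let $n=1+\|Y'\|_2$ and $\rho=|V|^2/(Ln)$. Then $|\rho'|\le1$ and
$|Y|^2\le Ln\rho$, while $\|U\|_\rho\le C$ by \eqref{F2}. Lemma~\ref{key} yields
\[
\|DA\|_2\le Cn^{1/2},\qquad \|Y^3A''\|_2\le Cn^{3/2}.
\]
Take $a=A$ in \eqref{F3}, so that $Ya=iV$. The first identity gives
$n\le Cn^{1/2}$, hence $n\le C$. The second identity and \eqref{F1} then give
\[
\|D^2Y\|_2\le C+C\|DY\|_\infty\le C+C\|D^2Y\|_2^{1/2}.
\]
Thus $N\le C$.

Finally, $\fE$ bounds $\|U'\|_2$, hence $\|A\|_\infty$, and hence $\|U\|_\cX$,
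$\|D_tD^2U\|_2$ and $\|Y^{-1}D_tDU\|_2$. It also bounds $\|V'\|_2$, because
$V'=Y^{-1}D_tDU+\bar U'DU$ by \eqref{F5}.
\end{proof}

\begin{lemma}\label{lowlemma}
Suppose that $N\le K$ on $[0,T)$, where $T<\infty$. Then on this interval
\begin{equation}\label{Ybound}
e^{-C(K)t}\le\frac{|Y(h(\alpha,t),t)|}{|Y(\alpha,0)|}\le e^{C(K)t},
\end{equation}
and $\lambda=\|U\|_2^2+\|Y-1\|_2^2$ is bounded in terms of $K$, $T$, $\lambda(0)$
and $\|Y(0)\|_\infty$.
\end{lemma}

\begin{proof}
The first claim follows from $D_tY=qY$. For the second, write
\[
D_tU=-i(Y-1)-i(A-1)Y,\qquad D_tY=|Y|^2U'+mY .
\]
By Cauchy--Schwarz and \eqref{hardy}, $(A-1)^2+m^2\le C(K)(A-1)$. Also
$\int(A-1)\,dx=\|U\|_\hh^2\le K\|U\|_2$. So \eqref{transport} and \eqref{Ybound}
give $d\lambda/dt\le C(1+\lambda)$, with $C$ depending on $K$, $T$ and
$\|Y(0)\|_\infty$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{blowup}}
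We know that $N\le2\cE^{1/2}$ and $N\le C(\fE)$. So it suffices to assume that
$T^*<\infty$ and $N$ is bounded on $[0,T^*)$, and to reach a contradiction. Here
$C$ may depend on the solution, but not on $t<T^*$.

By Lemma~\ref{lowlemma}, $|Y|$ and $\cA$ lie between two positive constants. By
the same lemma and \eqref{F2}, $U$ and $Y-1$ are bounded in $H^2$. So are $A-1$,
$V+i$, $\cA-1$ and $b$, by Lemma~\ref{unweighted} and because $H^2$ is an algebra.
Also $DU$ is bounded in $H^1$, and $J$ in $L^\infty$. With
$N_s=\|U\|_{H^{s+1/2}}+\|V+i\|_{H^s}$, we claim that
\begin{equation}\label{tame}
\|\cA-1\|_{H^s}+\|YJ\|_{H^s}+\|b\|_{H^{s+1/2}}\le CN_s .
\end{equation}
Indeed, Lemma~\ref{unweighted} bounds $A-1$ and $J$ in $H^s$ by $CN_s$. By
\eqref{moser} the same holds for $Y-1=(i(V+i)-(A-1))/A$, and then for $\cA-1$ and
$YJ$. In
\[
b=2\Re U+2\Re(I-\PP)\big(\bar U(Y-1)\big),
\]
a frequency $\xi\ge0$ of $\bar U$ and a frequency $\eta\le0$ of $Y-1$ contribute
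only if $0\le\xi+\eta\le\xi$. So Young's inequality gives
$\|b\|_{H^{s+1/2}}\lesssim\|U\|_{H^{s+1/2}}(1+\|Y-1\|_{H^1})$.

For $R\ge1$ let $\Lambda$ be the Fourier multiplier $\min(\jp\xi,R)^s$. By
\eqref{I2}, $u=\Lambda U$ and $v=\Lambda(V+i)$ solve \eqref{linear} with
\[
f=-[\Lambda,b]U',\qquad g=-[\Lambda,b]V'-i[\Lambda,\cA-1]U'-i\Lambda(YJ).
\]
By \eqref{tame} and Lemma~\ref{commutator}, $\|f\|_{H^{1/2}}+\|g\|_2\le CN_s$,
uniformly in $R$. Lemma~\ref{energy} now gives
\[
\|\Lambda U(t)\|_\hh^2+\|\Lambda(V+i)(t)\|_2^2\le C+C\int_0^tN_s^2\,d\tau .
\]
Let $R\to\infty$ and recall that $\|U\|_2$ is bounded. We obtain
$N_s(t)^2\le C+C\int_0^tN_s^2\,d\tau$, so $N_s$ is bounded on $[0,T^*)$. Since
$Z'=1/Y$ is bounded too, this contradicts Proposition~\ref{lwp}. \qed

\section{The proof of Theorem~\ref{exist}}\label{proof2}

\subsection{The a priori estimate}
We first prove the estimate of Kinsey and Wu.

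\begin{proposition}\label{apriori}
For each $K>0$ there is $T_0=T_0(K)>0$ such that every regular solution with
$\cE(0)\le K$ exists on $[0,T_0]$ and satisfies $\cE(t)\le C(K)$ there.
\end{proposition}

\begin{proof}
Let $\theta=D^2U$, $u=Y\theta\in\cH$ and $v=D_tu=Y(D_t\theta+q\theta)$. By
\eqref{reg} and \eqref{F5}, $u$ and $v$ are $C^1$ in time with values in $H^1$.
Put
\begin{gather*}
E=\|U'\|_2^2+\|Y'\|_2^2+\|V'\|_2^2+\|\theta\|_2^2+e(u,v),\\
e(u,v)=\int\frac{|D_t\theta+q\theta|^2}A\,dx+\|Y\theta\|_\hh^2 .
\end{gather*}
Part 1 of Proposition~\ref{control} gives $E\le C(\cE)$. By \eqref{hardy} and
\eqref{F1}, $\|A\|_\infty+\|q\|_\infty\le C(E)$. Hence $N^*\le C(E)$, and
$N\le C(E)$ by part 2. Call a quantity \emph{controlled} if it is bounded by
$C(E)$. All the norms listed in part 1 are thus controlled. We show that
$dE/dt\le C(E)$.

\emph{Step 1. The lower order terms.} Each of
\[
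D_tU=i-iYA,\qquad D_tY=Yq,\qquad D_tV=-iY(J+A\bar p)
\]
is a constant plus $Yk$, with $\|k\|_\cW$ controlled. By \eqref{F3} their
derivatives are controlled in $L^2$. So is $D_t(f')=(D_tf)'-b'f'$ for $f=U,Y,V$,
and so is $D_t\theta$. By \eqref{transport}, the first four terms of $E$ have
controlled time derivatives.

\emph{Step 2. The main term.} The pair $(u,v)$ solves \eqref{linear} with $f=0$
and $g=\cL(Y\theta)$. By Lemma~\ref{energy}, it remains to control the $L^2$ norm
of
\begin{equation}\label{LYtheta}
Y^{-1}\cL(Y\theta)=\cL\theta+2qD_t\theta+(D_tq+q^2+\bar VY')\theta .
\end{equation}
Using \eqref{I4} twice, and then \eqref{I2} and \eqref{F5}, we find
\[
\cL\theta=-iD^2(YJ)-2D\big\{(D\bar V)DU+pDV-p^2DU\big\}
-2(D\bar V)\theta-2pD_t\theta .
\]
This is controlled in $L^2$, because $YJ$ is controlled in $\cX$ and the
expression in braces is controlled in the algebra $\cW$. The coefficients in
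\eqref{LYtheta} are controlled in $L^\infty$. Indeed $|\bar VY'|=A|DY|$ and
$D_tq=\overline{D_tp}+D_tm$, where $D_tp=D\bar V-p^2$ and, by \eqref{DtGamma} and
\eqref{hardy},
\[
\|D_tm\|_\infty\lesssim\|V'\|_2\|Y'\|_2+\|U'\|_2\|(D_tY)'\|_2
+\|b'\|_\infty\|U'\|_2\|Y'\|_2 .
\]

\emph{Step 3. Conclusion.} We have $dE/dt\le C(E)$ and $E(0)\le C(K)$. Hence
there is $T_0=T_0(K)>0$ such that $E\le C(K)$ on $[0,T_0]\cap[0,T^*)$. Then $N$
is bounded on this set, and $T^*>T_0$ by Theorem~\ref{blowup}. Two terms of $\cE$
remain to be bounded. For $\|Y\|_\infty$ we use \eqref{Ybound}. Since $DU\in\cH$,
\[
\|DU\|_\hh^2=\int i(DU)'\,\overline{DU}\,dx\le\|D^2U\|_2\|U'\|_2 .\qedhere
\]
\end{proof}

\subsection{The approximate solutions}
For $0<\epsilon\le1$ let
\[
Z^\epsilon(x,0)=\Psi_0(x-i\epsilon),\qquad U^\epsilon(x,0)=F_0(x-i\epsilon).
\]
By \eqref{low}, $F_0$ and $1/\partial_\zeta\Psi_0-1$ are Poisson integrals of
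functions in $\cH$. So $U^\epsilon(0)$ and $Y^\epsilon(0)-1$ lie in $\cH$ and in
every $H^s$. Moreover $\partial_\zeta\Psi_0$ is bounded on $\{y\le-\epsilon\}$.
With Lemma~\ref{unweighted}, it follows that these are $H^4$ data. Their energy
is at most $\cE_1(0)$. By Proposition~\ref{apriori} the solutions exist on an
interval $[0,T_0]$ that depends only on $\cE_1(0)$, and
\begin{equation}\label{uniform}
\cE^\epsilon(t)\le C(\cE_1(0)),\qquad 0\le t\le T_0 .
\end{equation}

The following bounds are uniform in $\epsilon$ and $t$. By Lemma~\ref{lowlemma},
$U^\epsilon$ and $Y^\epsilon-1$ are bounded in $H^1$, and hence so is
$b^\epsilon$. By Proposition~\ref{control}, $(b^\epsilon)'$ and the material
derivatives of $U^\epsilon$ and $Y^\epsilon$ are bounded. Therefore
$h^\epsilon-\alpha$ is bounded, the maps
$(\alpha,t)\mapsto(h^\epsilon(\alpha,t),t)$ are uniformly bi-Lipschitz, and
$U^\epsilon,Y^\epsilon$ are bounded and equicontinuous on $\R\times[0,T_0]$.

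The same is true of $W^\epsilon(x,t)=Z^\epsilon(x,t)-Z^\epsilon(x,0)$. Indeed,
\begin{equation}\label{lagrange}
z^\epsilon(\alpha,t):=Z^\epsilon(h^\epsilon(\alpha,t),t)
=\Psi_0(\alpha-i\epsilon)
+\int_0^t\bar U^\epsilon(h^\epsilon(\alpha,\tau),\tau)\,d\tau ,
\end{equation}
and $W^\epsilon(h^\epsilon,t)=z^\epsilon-\Psi_0(h^\epsilon-i\epsilon)$. Here
$\Psi_0$ is uniformly continuous on $\overline{P_-}$, since it is continuous and
its derivative is bounded near infinity.

By \eqref{eulerian}, $\partial_tZ^\epsilon\in\cH$, so $W^\epsilon\in\cH$. Thus the
Poisson integrals of $U^\epsilon,Y^\epsilon,W^\epsilon$ are holomorphic. We
denote them by $F^\epsilon,Y^\epsilon,W^\epsilon$, and set
$\Psi^\epsilon(\zeta,t)=\Psi_0(\zeta-i\epsilon)+W^\epsilon(\zeta,t)$. Bounded
holomorphic functions are determined by their boundary values. Hence
$Y^\epsilon\Psi^\epsilon_\zeta=1$ in $P_-$, and by \eqref{eulerian}
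\begin{equation}\label{interior}
\Psi^\epsilon_t=G^\epsilon\Psi^\epsilon_\zeta,\qquad
F^\epsilon_t=G^\epsilon F^\epsilon_\zeta+i-Y^\epsilon(i+B^\epsilon_\zeta)
\qquad\text{in }P_- .
\end{equation}
Here $G^\epsilon$ and $B^\epsilon$ are the Cauchy integrals
$\frac1{2\pi i}\int\frac{\varphi(\beta)}{\zeta-\beta}\,d\beta$ of
$\varphi=\bar U^\epsilon Y^\epsilon-U^\epsilon\bar Y^\epsilon$ and
$\varphi=|U^\epsilon|^2$ respectively.

\subsection{Passing to the limit}
By the Arzel\`a--Ascoli theorem, along a sequence $\epsilon\to0$ the functions
$U^\epsilon,Y^\epsilon,W^\epsilon,h^\epsilon$ converge locally uniformly on
$\R\times[0,T_0]$, to limits $U,Y,W,h$. The first three are uniformly bounded, so
their Poisson integrals converge locally uniformly on
$\overline{P_-}\times[0,T_0]$. We obtain functions $F$, $Y$ and $\Psi=\Psi_0+W$
that are continuous on this set and holomorphic in $\zeta$, and $(F,\Psi)$ takes
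the given initial values. All $\zeta$-derivatives converge locally uniformly on
$P_-\times[0,T_0]$. In particular $Y=1/\Psi_\zeta$.

The densities $\varphi$ above are bounded in $L^2$ and converge locally
uniformly. So $G^\epsilon$ and $B^\epsilon$ converge, locally uniformly on
$P_-\times[0,T_0]$, to the Cauchy integrals $G$ and $B$ of the limiting
densities. Then the right sides of \eqref{interior} converge in the same sense.
Hence $F$ and $\Psi$ are $C^1$ on $P_-\times[0,T_0]$ and satisfy \eqref{interior}
without the superscripts. Define
\[
\fP=\Re B-\tfrac12|F|^2-y .
\]
As $\Re B$ is the Poisson integral of $\frac12|U|^2$, the function $\fP$ is
continuous on $\overline{P_-}\times[0,T_0]$ and vanishes for $y=0$. In $P_-$,
\[
-(\partial_x-i\partial_y)\fP=-B_\zeta+\bar FF_\zeta-i
=\Psi_\zeta F_t-\Psi_tF_\zeta+\bar FF_\zeta-i\Psi_\zeta ,
\]
which is \eqref{gen}.

Each of the seven functions in the definition of $\cE_1$, formed from
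$F^\epsilon$ and $\Psi^\epsilon$, is the Poisson integral of its boundary value.
Convolution with the Poisson kernel does not increase the $L^2$, $L^\infty$ or
$\hh$ norm. So \eqref{uniform} and Fatou's lemma on each horizontal line give
$\cE_1(t)\le C(\cE_1(0))$; for $\hh$ we use the double integral form of the norm.
In the same way, the $L^2$ bounds for $U^\epsilon$ and $Y^\epsilon-1$ give
\eqref{low}.

\subsection{The invertibility of $\Psi(\cdot,t)$}\label{invert}
Since $W$ is bounded, $\Psi(\zeta,t)/\zeta\to1$ as $\zeta\to\infty$. Suppose that
$\Sigma(t)$ is a Jordan curve. The argument principle on large half discs shows
that $\Psi(\cdot,t)$ maps $P_-$ conformally onto the region $\Omega(t)$ below
$\Sigma(t)$. By Carath\'eodory's theorem it is a homeomorphism of the closures.
Thus $\bar{\mathbf v}=F\circ\Psi^{-1}$ is holomorphic, and \eqref{gen} gives the
Euler equation and $P=0$ on $\Sigma(t)$.

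The limit $h(\cdot,t)$ is a bi-Lipschitz homeomorphism of $\R$, so
$z(\alpha,t)=\Psi(h(\alpha,t),t)$ parametrizes $\Sigma(t)$. In the limit,
\eqref{lagrange} becomes
\[
z(\alpha,t)=Z_0(\alpha)+\int_0^t\bar U(h(\alpha,\tau),\tau)\,d\tau .
\]
Hence $z_t=\mathbf v(z,t)$, which is the last condition in \eqref{euler}. As $U$
is bounded in $H^1$, we also see that $\mathbf v$ and $z(\cdot,t)-Z_0$ vanish at
infinity. This proves part 1.

\subsection{The chord-arc interfaces}
Under the hypothesis of part 2, $Z_0'\in L^1+L^\infty$. For real $\tau$, the
function $\Psi_0(\zeta+\tau)-\Psi_0(\zeta)$ is bounded and holomorphic, so it is
the Poisson integral of $\int_0^\tau Z_0'(\cdot+\sigma)\,d\sigma$.
Differentiating in $\tau$ shows that $\partial_\zeta\Psi_0$ is the Poisson
integral of $Z_0'$. Therefore $z^\epsilon_\alpha(\cdot,0)\to Z_0'$ in
$L^1_{\mathrm{loc}}$. In particular $|Z_0'|\ge\cE_1(0)^{-1/2}$ almost everywhere.

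We have $\partial_tz^\epsilon_\alpha=p^\epsilon(h^\epsilon,t)\,z^\epsilon_\alpha$,
and $|p^\epsilon|\le K=C(\cE_1(0))$ by \eqref{F1} and \eqref{uniform}. Let
$T_1=4K$. For $t\le\min\{T_0,\delta/T_1\}$,
\[
|z^\epsilon_\alpha(\alpha,t)-z^\epsilon_\alpha(\alpha,0)|
\le(e^{Kt}-1)|z^\epsilon_\alpha(\alpha,0)|
\le\tfrac\delta2|z^\epsilon_\alpha(\alpha,0)| .
\]
Integrate and let $\epsilon\to0$. The increment of $z(\cdot,t)-Z_0$ over any
interval $[\alpha,\beta]$ is then at most $\frac\delta2\int_\alpha^\beta|Z_0'|$
in modulus. So $z(\cdot,t)$ is locally absolutely continuous,
$|z_\alpha|\le\frac32|Z_0'|$ almost everywhere, and
\[
|z(\beta,t)-z(\alpha,t)|\ge\frac\delta2\int_\alpha^\beta|Z_0'|\,dx
\ge\frac\delta3\int_\alpha^\beta|z_\alpha(x,t)|\,dx .
\]
The middle term is positive. Hence $\Sigma(t)$ is a chord-arc Jordan curve, and
\S\ref{invert} applies. This completes the proof of Theorem~\ref{exist}. \qed

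\appendix

\section{Basic analysis preparations}\label{ineq}

The quotient $Q_f(x,\beta)$ is the mean of $f'$ between $x$ and $\beta$. So
Hardy's inequality and Cauchy--Schwarz give
\begin{equation}\label{hardy}
\|Q_f(x,\cdot)\|_2\le2\|f'\|_2,\qquad
\|\Gamma(f,g;k)\|_\infty\le\|f'\|_2\|g'\|_2\|k\|_\infty .
\end{equation}
We use the bound $\|\hat f\|_1\lesssim\|f\|_{H^1}$, and the standard product and
composition estimates \cite[\S2.8]{bcd}: for $s>0$, real $a$, and smooth $\Phi$
with $\Phi(0)=0$,
\begin{equation}\label{moser}
\begin{gathered}
\|fg\|_{H^s}\lesssim\|f\|_\infty\|g\|_{H^s}+\|f\|_{H^s}\|g\|_\infty,\\
\|\Phi(a)\|_{H^s}\le C_{s,\Phi}(\|a\|_\infty)\|a\|_{H^s}.
\end{gathered}
\end{equation}

\begin{lemma}\label{unweighted}
For $s\ge0$,
\[
\|\Gamma(f,g;k)\|_{H^s}\lesssim
\big(\|f\|_{H^s}\|g\|_{H^2}+\|f\|_{H^2}\|g\|_{H^s}\big)\|k\|_{H^1}.
\]
The same holds for $k=1$, with the last factor omitted.
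\end{lemma}

\begin{proof}
By \eqref{hardy} and density we may work with Schwartz functions. From
$|\partial|f=\frac1\pi\,\mathrm{pv}\!\int\frac{f(x)-f(\beta)}{(x-\beta)^2}\,d\beta$
we get
\begin{equation}\label{expand}
2\Gamma(f,g;k)=f|\partial|(gk)+g|\partial|(fk)-fg|\partial|k-|\partial|(fgk).
\end{equation}
So $\Gamma$ is the trilinear Fourier multiplier with symbol
\[
\sigma(\xi,\eta,\tau)=\tfrac12\big(|\xi+\tau|+|\eta+\tau|-|\tau|
-|\xi+\eta+\tau|\big).
\]
Clearly $|\sigma|\le\min(|\xi|,|\eta|)$, and $\sigma=0$ when
$|\tau|\ge|\xi|+|\eta|$. Hence
\[
\jp{\xi+\eta+\tau}^s|\sigma|\lesssim\jp\xi^s|\eta|+|\xi|\jp\eta^s ,
\]
and Young's inequality $L^2*L^1*L^1\subset L^2$ gives the result. For $k=1$, set
$\tau=0$.
\end{proof}

\begin{lemma}\label{commutator}
Let $s\ge1$, $r\in\{0,\frac12\}$, and let $\Lambda$ have symbol
$\mu(\xi)=\min(\jp\xi,R)^s$. Uniformly in $R\ge1$,
\[
\|[\Lambda,a]f\|_{H^r}\lesssim\|a\|_{H^{s+r}}\|f\|_{H^1}
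+\|a\|_{H^2}\|f\|_{H^{s+r-1}} .
\]
\end{lemma}

\begin{proof}
Since $\mu$ is Lipschitz and $|d\mu/d\xi|\le s\jp\xi^{s-1}$,
\[
\jp{\xi+\eta}^r|\mu(\xi+\eta)-\mu(\eta)|\lesssim
\jp\xi^{s+r}+|\xi|\jp\eta^{s+r-1}.
\]
Apply Young's inequality.
\end{proof}

\section{Identities}\label{iden}

The identities below are known \cite{wu97,wunotes,kw,hit}. For completeness we
derive them from \eqref{system}, for regular solutions.

\subsection{Basic identities}
Let $g=U$ or $g=Y$. Then $|\partial|g=ig'$ and $|\partial|\bar U=-i\bar U'$. Since
$2\partial_x\PP=\partial_x-i|\partial|$, formula \eqref{expand} with $k=1$ gives
\begin{equation}\label{project}
\partial_x\PP(\bar Ug)=\bar Ug'+i\Gamma(\bar U,g).
\end{equation}
Now $b=2\Re(I-\PP)(\bar UY)$, so
$b'=2\Re\big(\bar U'Y-i\Gamma(\bar U,Y)\big)=p+q$. From
$[D_t,\partial_x]=-b'\partial_x$ we get $D_t(Z')=\bar U'-b'Z'$. Hence
$D_tY=(b'-p)Y=qY$ and $[D_t,D]=(q-b')D=-pD$. This is \eqref{I1}. Next,
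\[
D_tV=-iY(D_tA+Aq)=-iYJ-i\cA U',\qquad
\frac{D_t\cA}\cA=\frac{D_tA}A+2\Re q=\frac JA+b',
\]
which is \eqref{I2}.

Let $G=\PP(\bar UY-U\bar Y)$ and $B=\PP|U|^2$. Then $b=\bar UY-G$, and
$i+B'=iA+\bar UU'$ by \eqref{project}. So \eqref{system} gives
\begin{equation}\label{eulerian}
\partial_tZ=GZ',\qquad \partial_tU=GU'+i-Y(i+B').
\end{equation}

We prove \eqref{I3} by the computation of \cite{wunotes}. The operator
$\cT=D_t-\bar UD=\partial_t-G\partial_x$ preserves holomorphicity. Let $k=DU$ and
$S=\cT U=V+i-\bar Uk$. Then $S'$, $k'$, $U'$ and $Z'\cT S$ belong to $\cH$. Using
$D_tS=\cT S+\bar UDS$, $D_t\bar U=\bar V-i$ and $D_tk=DV-pk=DS+\bar UDk$, we
obtain from \eqref{I2}
\[
-iJ=Z'(D_tV+\bar Vk)=Z'\cT S+2\bar US'+\bar U^2k'+(2\bar V-i)U'.
\]
For $\varphi\in\cH$ and bounded Lipschitz $f$ we have
$i(I-\HH)(f\varphi)=\frac1\pi\int Q_f\,\varphi(\beta)\,d\beta$. Apply $i(I-\HH)$,
substitute $S'=V'-(\bar Uk)'$, and write $\Delta f=f(x)-f(\beta)$. The result is
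\[
(I-\HH)J=\frac1\pi\int
\frac{2\Delta\bar U\,V'(\beta)+2\Delta\bar V\,U'(\beta)
+\partial_\beta\big((\Delta\bar U)^2k(\beta)\big)}{x-\beta}\,d\beta .
\]
Since $J$ is real, the real part of the left side is $J$. The real part of the
numerator is
$\partial_\beta\Re\big((\Delta\bar U)^2k(\beta)-2\Delta\bar U\,\Delta V\big)$. An
integration by parts gives \eqref{I3}.

\subsection{Commutator identities}
By \eqref{I1}, $DD_t=D_tD+pD$ and $D_tp=D\bar V-p^2$. Therefore
\[
[D_t^2,D]=-(D_tp)D-pD_tD-pDD_t=-(D\bar V)D-2pD_tD .
\]
Adding $[\bar VD,D]=-(D\bar V)D$ gives \eqref{I4}.

Finally,
$(\partial_t+b(x)\partial_x+b(\beta)\partial_\beta)Q_f=Q_{D_tf}-Q_bQ_f$. After an
integration by parts in $\beta$, this gives
\begin{equation}\label{DtGamma}
D_t\Gamma(f,g)=\Gamma(D_tf,g)+\Gamma(f,D_tg)
+\frac1{2\pi}\int\big(b'(\beta)-2Q_b\big)Q_fQ_g\,d\beta ,
\end{equation}
where $|Q_b|\le\|b'\|_\infty$.

\end{document}
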